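\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\qs}{{\mathbb Q}}
\newcommand{\GK}{\mathbb{K}}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\bom}{\bar\omega}
\DeclareMathOperator{\Ppol}{P}
\DeclareMathOperator{\vv}{v}
\DeclareMathOperator{\ee}{e}
\DeclareMathOperator{\ff}{f}
\DeclareMathOperator{\dv}{dv}
\DeclareMathOperator{\df}{df}
\DeclareMathOperator{\dig}{dig}
\DeclareMathOperator{\ddig}{ddig}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title[Counting colored planar maps: a short proof of algebraicity]
{Counting colored planar maps:\\ a short proof of algebraicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Enumeration -- Colored planar maps -- Potts model -- Algebraic generating functions}
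\subjclass[2020]{05A15, 05C30, 05C31}

\begin{abstract}
Bernardi and Bousquet-M\'elou proved that the $q$-state Potts generating
functions of planar maps, of triangulations and of non-separable maps are
algebraic when $q\neq0,4$ is of the form $2+2\cos(j\pi/m)$. We give a short
and self-contained proof of this theorem, with all its variables. Attaching
dangling half-edges to the root vertex leads to a single functional equation,
valid for arbitrary face weights, in whose kernel the two catalytic variables
are separated. For general maps and for triangulations, the inverses of the two
halves of the kernel lie on a conic. This gives an equation with one catalytic
variable, whose unknown coefficients are algebraic because every derivation
kills them. All calculations are done by hand.
\end{abstract}

\maketitle

%=====================================================================
\section{Introduction}

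In the early seventies, Tutte wrote two functional equations for colored planar
maps, one for general maps~\cite{tutte-dichromatic} and one for properly colored
triangulations~\cite{tutte-chromatic}. Both are non-linear and have two
``catalytic'' variables. He solved the second one over the following decade,
by a method of \emph{invariants}~\cite{tutte-revisited}. In 2009, Bernardi and
Bousquet-M\'elou~\cite{BBM} extended this method to the series
\begin{equation}\label{intro}
\sum_M t^{\ee(M)}w^{\vv(M)}z^{\ff(M)}\Ppol_M(q,\nu),
\end{equation}
in which maps are counted by edges, vertices and faces, and $\Ppol_M(q,\nu)$
counts the $q$-colorings of $M$ with a weight $\nu$ per monochromatic edge.
They proved that \emph{if
\begin{equation}\label{q-form}
q=2+2\cos\frac{j\pi}m,\qquad q\neq0,4,
\end{equation}
with $j$ and $m$ integers, then~\eqref{intro} is algebraic, whether $M$ ranges
over planar maps, triangulations or non-separable maps}. The result holds more
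generally for refinements of these series that include both catalytic variables
\cite[Thms.~15 and~18, Cor.~29]{BBM}. We prove here these refined statements
(Theorem~\ref{thm:main} and Corollary~\ref{cor:ns}).

\medskip
The original proof fills Sections~4 to~11 of~\cite{BBM}. For general maps, and
then again for triangulations, it finds two roots of a kernel, constructs two
invariants by elimination, and proves a ``theorem of invariants'' that relates
them. The resulting equation has one catalytic variable, and a long analysis,
assisted by computer algebra, brings it to a form covered by an extension of the
algebraicity theorem of Bousquet-M\'elou and Jehanne~\cite{BMJ}. Later
work~\cite{BBM-diff,BM-survey,BMN} relies on the same equation, and we know of
no other complete proof. Ours is shorter for three reasons.
\begin{itemize}
\item[--] We count maps with \emph{legs} at the root vertex. A single equation
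then covers both families. Its kernel has the form $B(h)-A(p)$, where $p$ and
$h$ are the catalytic variables, so the first invariant needs no construction.
\item[--] We take the common value $I$ of $A$ and $B$ as the independent
variable. The theorems of invariants are then replaced by the remark that a series
in $I$ contains no negative power of~$I$.
\item[--] We use an algebraicity criterion (Lemma~\ref{lem:alg}) that requires
no normal form, only the comparison of two degrees. Its proof takes half a page.
\end{itemize}
No lemma of~\cite{BBM} and no general theorem on catalytic equations is used.

\medskip
Several of our ideas come from earlier work. The recursion on the root edge,
the invariants and the role of Chebyshev polynomials go back to Tutte and
to~\cite{BBM}, and our legs extend the marked incidences of
\cite[Sec.~4.2]{BBM}. Separating the variables along a kernel is the
``decoupling'' of~\cite{BBMR}. Lemma~\ref{lem:alg} rests on the double roots
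exploited by Brown~\cite{brown} and in~\cite{BMJ,BBM-diff}. We handle them by a
Weierstrass division, in the spirit of Artin~\cite{artin}, and thus never have
to show that they are distinct.

The closest precedent for our use of inverse series is found in physics. Working
with a cubic matrix model, Eynard and Bonnet~\cite{EB} observed that a
functional inverse of the Potts resolvent satisfies a quadratic equation of the
type met in the $O(n)$ model~\cite{EZJ}. They factored the quadratic form and
added powers of its two factors to obtain a polynomial, as we do in
Section~\ref{sec:inv}. Their argument assumes that a certain function has a
single cut, and gives algebraicity in the catalytic variable only. Functional
inversion is also used in~\cite{ANW}, and a pair of coupled resolvents for the
Potts model on general maps is studied analytically in~\cite{BBG,GJSZ}.

%=====================================================================
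\section{A first look at the method: one color}

We sketch the case $q=1$, as a guide to the proof. The equations $A(\xi)=I$ and
$B(\eta)=I$ define two series $\xi$ and $\eta$. The first contains only
negative powers of $I$, and the second only non-negative ones. Since the pair
$(\xi,\eta)$ cancels the kernel, it cancels the other side of the functional
equation as well. This condition reads
\[
X^2+XZ+Z^2=3D,
\]
where $X$ is an affine function of $(\xi,I)$, $Z$ is an affine function of
$(\eta,I)$, and $D$ is a quadratic polynomial in $I$. Multiplying by $X-Z$
separates the two series:
\[
X^3-3DX=Z^3-3DZ .
\]
The right-hand side contains no negative power of $I$. Hence the left-hand side
is a cubic polynomial in $I$, and we have an equation for $\xi$ alone. Three
coefficients of the cubic are given by the first term of $\xi$, and a double
root forces the fourth one to be algebraic.

For the other values~\eqref{q-form}, a Chebyshev polynomial of higher degree
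replaces $X^3-3DX$. After the definitions of Section~\ref{sec:def}, we establish
the functional equation in Section~\ref{sec:eq}, the quadratic relation in
Section~\ref{sec:conic}, and the equation for $\xi$ in Section~\ref{sec:inv}.
The algebraicity criterion is proved in Section~\ref{sec:alg} and applied in
Section~\ref{sec:main}. Non-separable maps are treated in Section~\ref{sec:ns}.

%=====================================================================
\section{Definitions and notation}\label{sec:def}

\subsection{Planar maps}
A \emph{map} is a connected graph, with loops and multiple edges allowed,
embedded in the oriented sphere, taken up to orientation-preserving
homeomorphism, and rooted at a corner. This corner determines the \emph{root
vertex} and the \emph{root face}. The other faces are \emph{inner}. The
\emph{atomic map} has one vertex and no edge. We write $\vv(M)$, $\ee(M)$,
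$\ff(M)$ for the numbers of vertices, edges and faces of $M$, and $\dv(M)$,
$\df(M)$ for the degrees of its root vertex and root face. We call $\df(M)$ the
\emph{outer degree}.

Following~\cite{BBM}, a \emph{quasi-triangulation} is a map in which each inner
face is a triangle, or a digon incident to the root vertex. We let $\dig(M)$ be
the number of inner digons, and $\ddig(M)$ the number of those that have both
corners at the root vertex. A map is \emph{non-separable} if it is not atomic
and cannot be obtained by gluing two non-atomic maps at a corner.

\subsection{The Potts polynomial}
Throughout, $\be=\nu-1$. The Potts polynomial of a graph $\Gamma$ is
$\Ppol_\Gamma=\sum_{S}q^{c(S)}\be^{|S|}$, where $S$ ranges over the sets of
edges and $c(S)$ is the number of components of the spanning subgraph defined by
$S$. For any edge $e$,
\begin{equation}\label{del-con}
\Ppol_\Gamma=\Ppol_{\Gamma\setminus e}+\be\Ppol_{\Gamma/e},
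\end{equation}
where contracting a loop means deleting it. A loop thus contributes a factor
$\nu$. The polynomial $\Ppol_\Gamma$ is multiplicative for disjoint unions, and
$\Ppol_\Gamma/q$ is multiplicative when two graphs are glued at a vertex.

\subsection{Power series}
The two main series of~\cite{BBM} are
\begin{align*}
M(x,y)&=\frac1q\sum_{M}w^{\vv(M)-1}z^{\ff(M)-1}x^{\dv(M)}y^{\df(M)}\Ppol_M,\\
Q(x,y)&=\frac1q\sum_{M}w^{\vv(M)-1}z^{\ff(M)-1}x^{\dig(M)}y^{\df(M)}2^{\ddig(M)}\Ppol_M,
\end{align*}
where the first sum is over all maps and the second over quasi-triangulations.
By Euler's relation, replacing $(w,z)$ by $(tw,tz)$ inserts a weight $t$ per
edge. We therefore omit $t$ until Section~\ref{sec:ns}.

From now on $q$ is a number of the form~\eqref{q-form}, while $\nu$ is an
indeterminate. A series is \emph{algebraic} if it is algebraic over the field of
rational functions in its variables, including $\nu$. It makes no difference
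whether the constants are taken in $\qs$ or in $\overline\qs$. If an algebraic
series has coefficients that are polynomial in $x$, then its value at
$x=a\in\overline\qs$ is algebraic: divide an annihilating polynomial by the
largest possible power of $x-a$, and set $x=a$. By induction on $i$, its
coefficient of $x^i$ is algebraic too.

%=====================================================================
\section{A functional equation}\label{sec:eq}

\subsection{Maps with legs}
A \emph{legged map} is a map with any number of dangling half-edges, called
\emph{legs}, at its root vertex. Legs delimit corners as other half-edges do,
and the root may be any corner at that vertex. The boundary of a face is a
cyclic sequence of \emph{steps}, each of which is a side of an edge or a leg.
The \emph{degree} of a face is its number of steps. Legs play no role in the
Potts polynomial. Given weights $g_1,g_2,\dots$, let
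\[
W\equiv W(p,y)=\sum_{j\ge0}W_j(p)\,y^j
=\frac1q\sum_M w^{\vv(M)-1}p^{\,\mathrm{legs}(M)}y^{\df(M)}\Ppol_M
\prod_{f\text{ inner}}g_{\deg f},
\]
where $M$ ranges over legged maps. This is a power series in $w$, $p$ and the
$g_k$, with coefficients that are polynomial in $y$.

\begin{Proposition}\label{prop:eq}
The series $W$ satisfies
\begin{equation}\label{eq:W}
W=1+pyW+qwy^2W(0,y)\,W+\Sigma+\be yS(p)\,W+\be wy\,\frac{W-W(0,y)}p,
\end{equation}
where
\[
\Sigma=\sum_{k\ge1}g_k\sum_{j\ge k-1}W_j(p)\,y^{j-k+2}
\qquad\text{and}\qquad S(p)=\sum_{k\ge1}g_kW_{k-1}(p).
\]
\end{Proposition}

\begin{proof}
List the half-edges at the root vertex, legs included, as $a_1,\dots,a_d$, in
counterclockwise order from the root corner. The case $d=0$ gives the term $1$.
If $a_1$ is a leg, removing it leaves an arbitrary legged map, which gives $pyW$.
Otherwise $a_1$ belongs to an edge $e$, and we apply~\eqref{del-con} to $e$.

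\smallskip\noindent\emph{Deletion.}
If $e$ is an isthmus, its deletion leaves an arbitrary legged map and an
arbitrary map without legs. This gives $qwy^2W(0,y)W$. If not, $e$ separates the
root face from an inner face, say of degree $k$, and its deletion leaves a
legged map of outer degree $j\ge k-1$. Given $k$ and such a map, $e$ is restored
in exactly one way, as the chord from the root corner that cuts off the first
$k-1$ steps of the root face. The outer degree then becomes $j-k+2$. This gives
$\Sigma$.

\smallskip\noindent\emph{Contraction.}
If $e$ is a loop, the map consists of $e$, an arbitrary legged map outside $e$,
and a legged map inside $e$. If the latter has outer degree $k-1$, it forms with
$e$ an inner face of degree $k$. This gives $\be yS(p)W$.

Assume finally that $e$ is not a loop. Let $b_1,\dots,b_r$ be the half-edges
that follow $e$ counterclockwise around its other endpoint. None of them is a
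leg. Contract $e$ and insert a new leg $\ell$, so that the list at the root
vertex becomes
\[
b_1,\dots,b_r,\ \ell,\ a_2,\dots,a_d .
\]
The leg $\ell$ takes the place of one side of $e$, and the side that was next to
the root corner disappears. Hence the inner faces keep their degrees, and the
outer degree decreases by $1$. Since $\ell$ is the first leg of the list, the
operation is undone by splitting the root vertex at its first leg. It is thus a
bijection onto the legged maps that have at least one leg, and this gives the
last term of~\eqref{eq:W}.
\end{proof}

\subsection{General maps and quasi-triangulations}
We consider two choices of face weights:
\[
\text{(M)}\quad g_k=z\ \text{ for all }k,
\qquad\qquad
\text{(T)}\quad g_3=z,\ \text{ and }g_k=0\text{ for }k\ne3 .
\]

\begin{Lemma}\label{lem:transfer}
In cases {\rm(M)} and {\rm(T)} respectively,
\[
\frac{1-p}{M\big(\frac1{1-p},y\big)}=p(y-1)+\frac1{W(p,y)},
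\qquad\qquad
\frac1{Q(x,y)}=xy+\frac1{W(x-\nu zx^2,y)} .
\]
\end{Lemma}

\begin{proof}
Call a non-atomic legged map \emph{prime} if the root corner is the only corner
shared by the root vertex and the root face. Cutting the root vertex at the
shared corners turns a legged map into a sequence of primes, and the weights
multiply. Hence $1-1/W$ counts primes. Likewise, $1-1/M$ and $1-1/Q$ count prime
maps and prime quasi-triangulations. Except for the prime reduced to a leg, which
has weight $py$, no prime has a leg in its root face.

\smallskip\noindent(M)
A prime without legs whose root vertex has degree $d$ has $d-1$ inner corners at
this vertex, and each of them can receive any number of legs. With $x=1/(1-p)$,
this gives $1-1/M(x,y)=x\,(1-1/W-py)$, which is the first identity.

\smallskip\noindent(T)
Call \emph{bubble} a prime with one vertex. It is either a leg, or a loop that
bounds a triangle whose other two sides are bubbles. Hence bubbles are counted by
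$xy$, where $x$ is the series in $p$ defined by $x=p+\nu zx^2$.

Call a loop at the root vertex \emph{empty} if it encloses no vertex. An inner
face with two legs is bounded by an empty loop, and an innermost empty loop
bounds a face with two legs. Now take a prime with at least two vertices, and
replace each outermost empty loop, together with its contents, by a leg. We
obtain a prime with no leg in the root face and at most one in each inner face.
This is the same as a prime quasi-triangulation with a chosen corner at the root
vertex in each inner digon, and there are $2^{\ddig}$ such choices. Conversely,
we recover each prime with at least two vertices exactly once by replacing the
legs with arbitrary bubbles. Therefore $1-1/W=xy+(1-1/Q(x,y))$, with
$p=x-\nu zx^2$.
\end{proof}

It thus suffices to prove that $W$ is algebraic in both cases.

%=====================================================================
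\section{The kernel and its roots}\label{sec:conic}

We use $w$ as the size variable. In case (M) we write $z=\rho w$, where $\rho$
is a new indeterminate. In case (T) we set $z=1$. This loses nothing, because
Euler's relation shows that the number of inner faces is then
$2(\vv-1)+\mathrm{legs}-\df$, so that $z$ is restored by the substitution
$(w,p,y)\mapsto(wz^2,pz,y/z)$. Let $\GK=\overline\qs(\nu,\rho)$. In both cases
$W$ belongs to $\GK[y][[p,w]]$ and equals $1$ at $p=w=0$, and
$S(p)\in\GK[[p,w]]$ has no constant term. Put
\[
y=\frac1{1-h},\qquad G(h)=yW(0,y)\in\GK[[h,w]].
\]

In case (M), we have $S=zW(p,1)$, and summing over $k$ gives
$\Sigma=(zyW-S)/h$. In case (T), we have $S=W_2$ and $W_0=1$, and the
coefficient of $y$ in~\eqref{eq:W} reads $W_1=p+\nu S$. Hence in this case
\[
\Sigma=\frac{W-1-yW_1}y=(1-h)^2\,yW-(1-h)-p-\nu S .
\]
Equation~\eqref{eq:W} therefore becomes
\begin{equation}\label{eq:kernel}
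\big(B(h)-A(p)\big)\,yW=R(p,h),\qquad\text{with}\qquad
A(p)=\frac{\be w}p+p+\be S(p),
\end{equation}
and
\begin{align*}
\text{(M)}&&B(h)&=1-h-\frac zh-qwG(h),&
R(p,h)&=1-\frac{S(p)}h-\frac{\be wG(h)}p,\\
\text{(T)}&&B(h)&=h-h^2-qwG(h),&
R(p,h)&=h-p-\nu S(p)-\frac{\be wG(h)}p .
\end{align*}

Let $I$ be a new indeterminate, and $u=1/I$.

\begin{Lemma}\label{lem:roots}
There exist $\xi\in\GK[u][[w]]$ and $\eta\in\GK[[I,w]]$ such that
$A(\xi)=B(\eta)=I$. They satisfy
\[
\xi-\be wu\ \in\ w^2u^2\,\GK[u][[w]],\qquad\qquad
\eta=\begin{cases}\dfrac{\rho w}{1-I}+O(w^2)&\text{in case {\rm(M)}},\\[3mm]
I+O(I^2)+O(w)&\text{in case {\rm(T)}}.\end{cases}
\]
\end{Lemma}

\begin{proof}
The equation $A(\xi)=I$ reads $\xi=u\big(\be w+\xi^2+\be\xi S(\xi)\big)$. Since
$S$ has no constant term, it determines a solution in $wu\,\GK[u][[w]]$, by
induction on the exponent of $w$. The equation $B(\eta)=I$ reads
\[
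\text{(M)}\quad\eta=\rho w+\eta\,\big(I+\eta+qwG(\eta)\big),\qquad\qquad
\text{(T)}\quad\eta=I+\eta^2+qwG(\eta).
\]
It determines a solution without constant term, by induction on the total degree
in $I$ and $w$. The first terms are read from these equations.
\end{proof}

Both series lie in the integral domain $\GK((I))[[w]]$. There they satisfy a
relation that involves neither $S$ nor $G$.

\begin{Proposition}\label{prop:conic}
We have $\Phi(\xi,\eta,I)=0$, where
\begin{align*}
\text{\rm(M)}\qquad\Phi(p,h,I)&=p^2+\be ph+\frac{\be^2}q\big(h^2-(1-I)h+z\big)-Ip+\be w,\\
\text{\rm(T)}\qquad\Phi(p,h,I)&=p^2+\be ph+\frac{\be^2}q\big(h^2-h+I\big)-\nu Ip+\nu\be w .
\end{align*}
\end{Proposition}

\begin{proof}
Once multiplied by $ph$, Equation~\eqref{eq:kernel} is an identity in
$\GK[[p,h,w]]$. We may substitute $h=\eta$, which has no constant term, and then
$p=\xi$, which is a multiple of $w$. This gives $R(\xi,\eta)=0$. Now
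$A(\xi)=I$ means that
\[
\be\xi S(\xi)=I\xi-\xi^2-\be w,
\]
while $B(\eta)=I$ means that
\[
\text{(M)}\quad qw\eta\,G(\eta)=(1-I)\eta-\eta^2-z,\qquad\qquad
\text{(T)}\quad qw\,G(\eta)=\eta-\eta^2-I .
\]
Insert these values in $\be\xi\eta\,R(\xi,\eta)$ in case (M), and in
$\be\xi\,R(\xi,\eta)$ in case (T). The result is $\Phi(\xi,\eta,I)$.
\end{proof}

%=====================================================================
\section{An invariant}\label{sec:inv}

Condition~\eqref{q-form} allows us to write $q=(\om+\bom)^2$, where $\om$ is a
root of unity, $\bom=1/\om$, and $\om\neq\pm\bom$. For instance,
$\om=e^{ij\pi/(2m)}$ will do. Fix $n\ge3$ such that $\om^n=1$.

\begin{Proposition}\label{prop:inv}
In both cases, there is a polynomial $J(p,I)$ of total degree at most $n$, with
coefficients in $\GK[w]$, such that:
\begin{itemize}
\item[$(i)$] the series $J(\xi,I)$ contains no negative power of $I$;
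\item[$(ii)$] at $w=0$, the polynomial $\partial_pJ(0,I)$ has a simple root at $I=0$.
\end{itemize}
\end{Proposition}

\begin{proof}
The polynomial $\Phi$ has total degree $2$ in $p,h,I$, and its terms in $p^2$,
$ph$, $h^2$ are the same in both cases. They form a non-degenerate quadratic
form, since $q\ne4$. Moving the origin to the center of the conic gives
\[
\Phi=X^2-(\om+\bom)XZ+Z^2-(4-q)D,\qquad
X=p+a,\qquad Z=-\frac{\be h}{\om+\bom}+b,
\]
where $a$, $b$, $D$ are polynomials in $I$ over $\GK[w]$, of degrees at most
$1$, $1$ and $2$. Define $U$ and $V$ by
\[
X=U+V,\qquad Z=\om U+\bom V .
\]
Since $(\om-\bom)^2=q-4$, we have $\Phi=(4-q)(UV-D)$.

Let $T_n$ be the homogeneous form of the Chebyshev polynomial, defined by the
identity $T_n(U+V,UV)=U^n+V^n$. Thus $T_n(X,D)$ is a linear combination of the
monomials $X^{n-2i}D^i$. We take
\[
J(p,I)=T_n(p+a,D),
\]
which has total degree at most $n$. From now on $p=\xi$ and $h=\eta$, so that
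$UV=D$ by Proposition~\ref{prop:conic}. Then
\[
J(\xi,I)=U^n+V^n=(\om U)^n+(\bom V)^n=T_n(Z,D).
\]
The last series belongs to $\GK[[I,w]]$, and this proves $(i)$.

Applying $U\partial_U-V\partial_V$ to the identity that defines $T_n$ gives
\begin{equation}\label{eq:Jp}
(U-V)\,\partial_pJ(\xi,I)=n\,(U^n-V^n)
=n\,(\om U-\bom V)\sum_{i=0}^{n-1}(\om U)^i(\bom V)^{n-1-i}.
\end{equation}
Now set $w=0$, so that $\xi=0$ and $U,V\in\GK[[I]]$. The partial derivatives of
$\Phi$ with respect to $p$ and $h$ are non-zero constant multiples of
\[
2X-(\om+\bom)Z=(\bom-\om)(\om U-\bom V)\qquad\text{and}\qquad
2Z-(\om+\bom)X=(\om-\bom)(U-V),
\]
respectively. On the other hand, Lemma~\ref{lem:roots} and the explicit form of
$\Phi$ show that in both cases
\[
\partial_p\Phi=-I+O(I^2),\qquad\partial_h\Phi=-\be^2/q+O(I).
\]
Hence $\om U-\bom V$ has valuation $1$ in $I$, and $U-V$ has valuation $0$. In
particular $\om U$ and $\bom V$ have the same constant term, which is non-zero.
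The sum in~\eqref{eq:Jp} thus has valuation $0$, and $(ii)$ follows.
\end{proof}

%=====================================================================
\section{An algebraicity criterion with one catalytic variable}\label{sec:alg}

In this section, $\GK$ may be any field of characteristic $0$. We need one
standard fact~\cite[Ch.~VIII, \S5]{lang}: if $k\subset L$ are fields of
characteristic $0$, then an element of $L$ that is killed by every derivation of
$L$ vanishing on $k$ is algebraic over $k$. Indeed, a transcendental element $c$
belongs to a transcendence basis, and $\partial/\partial c$ extends to any
algebraic extension of the field generated by this basis.

\begin{Lemma}\label{lem:alg}
Let $E(f,u)$ be a polynomial with coefficients in $\GK[w]$, and let
$F\in\GK[u][[w]]$. Assume that, for some $d\ge1$,
\begin{itemize}
\item[--] the series $C(u):=E(F,u)$ is a polynomial in $u$ of degree less than
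$d$, with coefficients in $\GK[[w]]$;
\item[--] at $w=0$, the series $\partial_fE(F,u)$ is a polynomial in $u$ of degree exactly $d$.
\end{itemize}
Then $F$ is algebraic over $\GK(w,u)$.
\end{Lemma}

\begin{proof}
Let $\mathcal A=\GK[u][[w]]$, and let $g\in\mathcal A$ reduce at $w=0$ to a
non-zero polynomial $g_0$. Every element of $\mathcal A$ can be written uniquely
as $gs+r$, where $s\in\mathcal A$ and $r\in\GK[[w]][u]$ has degree less than
$\deg g_0$. Indeed, the coefficients of $w^0,w^1,\dots$ in $s$ and $r$ are
determined by successive Euclidean divisions by $g_0$.

Divide $u^d$ by $g=\partial_fE(F,u)$. This gives a monic polynomial
$\Omega\in\GK[[w]][u]$ of degree $d$ such that $\Omega=gs$. At $w=0$ the
quotient $s$ is a non-zero constant. Hence $s$ is invertible in $\mathcal A$,
and $\Omega$ divides $g$. Let $r\in\GK[[w]][u]$ be the remainder of $F$ modulo
$\Omega$. As $\Omega$ divides both $r-F$ and $g$, Taylor's formula at $f=F$ shows
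that
\begin{equation}\label{eq:div}
\Omega\ \big|\ \partial_fE(r,u)\qquad\text{and}\qquad\Omega^2\ \big|\ E(r,u)-C(u)
\end{equation}
in $\mathcal A$. All four terms are polynomials in $u$, and $\Omega$ is monic.
By uniqueness of the division, \eqref{eq:div} holds in $\GK[[w]][u]$ as well.

Let $\delta$ be a derivation of $\GK((w))$ that vanishes on $\GK(w)$, and let it
act coefficientwise on $\GK((w))[u]$. It maps a multiple of $\Omega^2$ to a
multiple of $\Omega$. Hence $\Omega$ divides
\[
\delta\big(E(r,u)-C\big)=\partial_fE(r,u)\,\delta r-\delta C,
\]
and so it divides $\delta C$. But $\delta C$ has degree less than $d$. Thus
$\delta C=0$.

Since $\delta$ was arbitrary, the coefficients of $C$ are algebraic over
$\GK(w)$. Finally $F$ is a root of $E(f,u)-C(u)$, which is a non-constant
polynomial in $f$ because $g\neq0$.
\end{proof}

%=====================================================================
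\section{Algebraicity for colored maps and triangulations}\label{sec:main}

\begin{Theorem}\label{thm:main}
Let $q\neq0,4$ be of the form $2+2\cos(j\pi/m)$, with $j$ and $m$ integers. Then
$M(x,y)$ and $Q(x,y)$ are algebraic over $\qs(q,\nu,w,z,x,y)$.
\end{Theorem}

The same then holds with a weight $t$ per edge. The series~\eqref{intro} is
$qwzM(1,1)$ for general maps and $qwz\,[y^3]Q(0,y)$ for triangulations, so it is
algebraic in both cases.

\begin{proof}
We treat cases (M) and (T) together, first for $\xi$ and $\eta$, and then for
$W$.

\medskip\noindent{\bf The series $\xi$ and $\eta$.}
By Lemma~\ref{lem:roots}, we have $\xi=\be wu+u^2F$ with $F\in\GK[u][[w]]$.
Consider
\begin{equation}\label{eq:E}
u^{n-3}J(\be wu+u^2f,\,1/u).
\end{equation}
A monomial $p^iI^k$ of $J$, where $i+k\le n$, contributes
$u^{n-3-k+i}(\be w+uf)^i$. If a term of this expression involves $f$, then
$i\ge1$, and its exponent of $u$ is at least $n-2-k+i\ge2i-2\ge0$. Hence the terms
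of~\eqref{eq:E} with a negative exponent of $u$ do not involve $f$. Let
$E(f,u)$ be the polynomial obtained by discarding them.

By Proposition~\ref{prop:inv}$(i)$, no exponent of $u$ in $E(F,u)$ exceeds
$n-3$. Moreover,
\[
\partial_fE(F,u)=u^{n-1}\,\partial_pJ(\xi,1/u),
\]
and at $w=0$ this has degree exactly $n-2$, by
Proposition~\ref{prop:inv}$(ii)$. Lemma~\ref{lem:alg} applies with $d=n-2$. Thus
$\xi$ is algebraic over $\GK(w,I)$, and so is $\eta$, by
Proposition~\ref{prop:conic}.

\medskip\noindent{\bf Back to $W$.}
The substitutions $p\mapsto\xi$ and $h\mapsto\eta$ are injective on $\GK[[p,w]]$
and $\GK[[h,w]]$ respectively. For $\eta$ in case (T), this is clear, since the
substitution is an invertible change of variables. In the other cases, the
substituted series has the form $cw+O(w^2)$, where $c\in\GK(I)$ is transcendental
over $\GK$. A series whose lowest homogeneous part is $\phi\neq0$, of degree
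$k$, is then mapped to $\phi(c,1)w^k+O(w^{k+1})$, which is not zero.

Let $\Pi$ be a non-zero polynomial over $\GK[w]$ such that $\Pi(\xi,I)=0$. For
$k$ large, $p^k\,\Pi(p,A(p))$ belongs to $\GK[[p,w]]$. It vanishes at $p=\xi$, so
it is zero, and $A(p)$ is algebraic over $\GK(w,p)$. In the same way, $B(h)$ is
algebraic over $\GK(w,h)$. Hence $S$ and $G$ are algebraic, and so is $R$. The
kernel $B(h)-A(p)$ is non-zero, as it has a pole at $p=0$, and
Equation~\eqref{eq:kernel} shows that $W$ is algebraic. We restore the variable
$z$ and conclude by Lemma~\ref{lem:transfer}.
\end{proof}

\noindent{\bf Remark.}
The three conditions on $q$ enter at distinct places. We need $q\ne0$ to
eliminate $G$ in Proposition~\ref{prop:conic}, $q\neq4$ for the conic to have a
center, and $\om^n=1$ to construct $J$. The value of $n$ does not have to be
minimal.

%=====================================================================
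\section{Non-separable maps}\label{sec:ns}

We now restore the edge variable $t$. Let $N(t;x,y)$ be defined as $M(x,y)$ is,
with the sum restricted to non-separable maps. We view both series as elements of
$\mathbb L[x,y][[t]]$, where $\mathbb L=\qs(q,\nu,w,z)$.

\begin{Corollary}\label{cor:ns}
For $q$ as in Theorem~{\rm\ref{thm:main}}, the series $N(t;x,y)$ is algebraic over
$\mathbb L(t,x,y)$.
\end{Corollary}

\begin{proof}
We use Tutte's block decomposition~\cite{tutte-census}, as is done
in~\cite[Sec.~14]{BBM}. A non-atomic map consists of a non-separable map, which
contains the edge that follows the root corner, and of an arbitrary map inserted
in each of its $2\ee$ corners. Among these corners, only the root corner is
incident to both the root vertex and the root face. Of the others, $\dv-1$ are
incident to the root vertex and $\df-1$ to the root face. Since $\Ppol/q$ is
multiplicative,
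\[
M(x,y)=1+\frac{M(1,1)\,M(x,y)}{M(x,1)\,M(1,y)}\,N(\hat t;\hat x,\hat y),
\]
where
\[
\hat t=tM(1,1)^2,\qquad \hat x=x\,\frac{M(x,1)}{M(1,1)},\qquad
\hat y=y\,\frac{M(1,y)}{M(1,1)} .
\]
By Theorem~\ref{thm:main}, the four series $\hat t$, $\hat x$, $\hat y$ and
$N(\hat t;\hat x,\hat y)$ are algebraic over $\mathbb L(t,x,y)$, a field of
transcendence degree $3$ over $\mathbb L$. They therefore satisfy a non-trivial
polynomial relation over $\mathbb L$. The substitution
$(t,x,y)\mapsto(\hat t,\hat x,\hat y)$ is injective on $\mathbb L[x,y][[t]]$,
because it preserves the term of lowest order in $t$. Hence $t$, $x$, $y$ and
$N(t;x,y)$ satisfy the same relation.
\end{proof}

%=====================================================================
\end{document}
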